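\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmExist}{Theorem~\ref{Thm:Exist}}
\newtheorem*{ThmRigid}{Theorem~\ref{Thm:Rigid}}
\newtheorem*{ThmCantor}{Theorem~\ref{Thm:Cantor}}
\newtheorem*{ThmCircle}{Theorem~\ref{Thm:Circle}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cover}[1]{\widetilde{#1}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\area}{\operatorname{area}}

\title{From taut triangulations to circular orders}
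\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K30, 57R30, 37E10}
\keywords{taut ideal triangulations, circular orders, universal circles, veering triangulations}

\begin{document}

\begin{abstract}
Frankel, Schleimer, and Segerman proved that a veering triangulation determines a unique compatible circular order on the cusps of its universal cover.
They asked what happens for general transverse taut ideal triangulations.

We show that every such triangulation has two canonical compatible circular orders, both invariant under the fundamental group.
These agree exactly when there is only one compatible circular order.
This happens exactly when any two cusps lie on an edge loop attaining equality in an isoperimetric inequality.
For a finite triangulation the space of compatible circular orders is either a point or a Cantor set.
\end{abstract}

\maketitle

\section{Introduction}

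The faces of a transverse taut ideal triangulation are oriented, so each face circularly orders its three cusps.
A circular order on all cusps of the universal cover is \emph{compatible} if it agrees with every face.
The triangulation is \emph{rigid} if it has exactly one compatible circular order.
Frankel, Schleimer, and Segerman prove that veering triangulations are rigid, and that the resulting order is dense and invariant under the fundamental group~\cite[Theorem~5.3]{FSS}.
Their veering circle, laminations, and link space are all built from this order.

They also show that two other taut structures on the figure-eight knot complement have uncountably many compatible orders~\cite[Theorem~3.9]{FSS}.
This leads them to three problems~\cite[Question~3.13]{FSS}:
whether a compatible order can fail to exist, how to characterise rigidity, and whether rigidity is decidable.
Here we settle the first two, with no hypothesis on the triangulation beyond being transverse taut.
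We do not settle the third.

\subsection{Previous work}

Taut ideal triangulations are due to Lackenby~\cite{Lac00}, who also points out that they give taut foliations.
The existence results of~\cite{FSS} cover triangulations with layered universal cover, including the veering ones, and the two figure-eight examples, where the orders come from real solutions of the gluing equations.
Hall~\cite{Hal26} observes that every cusped hyperbolic three-manifold has \emph{some} invariant circular order on its cusps, coming from a flow.
That argument does not make the order compatible with a prescribed triangulation.

Our construction is modelled on the leftmost universal circle of Thurston~\cite{Thu98} and Calegari--Dunfield~\cite{CD03}.
For closed manifolds, Huang~\cite{Hua24} finds depth-one foliations whose leftmost and rightmost circles agree, while Buckminster and Taylor~\cite{BT25} find Anosov foliations with several distinct universal circles.
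In our setting each cusp must be a single point of the circle, and distinct cusps must be distinct points.
The difficulty is that non-separated leaves can share a cusp, and then the leftmost rule produces ties.
We break these by counting signs along paths in a tree.
This idea is due to Dicks and \v{S}uni\'c~\cite{DS14};
Zhao~\cite{Zha22} uses a similar count in leaf spaces, as does Hall~\cite{Hal26} in loom spaces.
Unlike Zhao, we are not given invariant orders on the sets of non-separated leaves.
Our signs instead depend on the position of the tie.

\subsection{Outline}

Throughout, $\calT$ is a transverse taut ideal triangulation, finite or infinite, of a connected oriented three-manifold $M$.
We write $\Delta$ for the set of cusps of its lift $\cover{\calT}$ to the universal cover $\cover{M}$.

In Section~\ref{Sec:Leaves} we arrange the faces of $\cover{\calT}$ into leaves and describe the tree that these form.
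In Section~\ref{Sec:Forced} we define the \emph{forced order}, a partial order whose periodic linear extensions are the compatible circular orders.
Section~\ref{Sec:Orders} contains the main construction.

\begin{ThmExist}
There are canonical circular orders $\calO^+$ and $\calO^-$ on $\Delta$ which are compatible with $\calT$ and are $\pi_1(M)$--invariant.
\end{ThmExist}

A closed edge path in $\cover{\calT}$ bounds a two-chain, and the signed number of faces in this chain is its \emph{area}.
We show that a closed path with $n \geq 1$ edges has area at most $n - 2$.
We call the path \emph{tight} if equality holds.
In Section~\ref{Sec:Rigidity} we prove the following two results.

\begin{ThmRigid}
The following are equivalent.
\begin{enumerate}
\item $\calT$ is rigid.
\item Exactly one compatible circular order is $\pi_1(M)$--invariant.
\item $\calO^+ = \calO^-$.
\item Any two cusps lie on a common tight loop.
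\end{enumerate}
\end{ThmRigid}

\begin{ThmCantor}
Suppose that $\calT$ is finite and not rigid.
Then its compatible circular orders form a Cantor set.
\end{ThmCantor}

Thus the two behaviours found in~\cite{FSS}, one order or uncountably many, are the only ones for finite triangulations.
In Section~\ref{Sec:Circle} we extend the veering circle of~\cite[Theorem~7.1]{FSS}.

\begin{ThmCircle}
Suppose that $\calT$ is finite or rigid.
Then every invariant compatible circular order is dense.
So its completion is a circle, on which $\pi_1(M)$ acts by orientation-preserving homeomorphisms.
If $\calT$ is both finite and rigid then every orbit in this circle is dense.
\end{ThmCircle}

In a layered universal cover any two cusps lie on the boundary of a triangulated polygon in a layer, and this boundary is tight.
So Theorem~\ref{Thm:Rigid}, with the layering of~\cite[Corollary~5.5]{FSS}, recovers the rigidity of veering triangulations.
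One might guess that rigidity always comes from a layering.
In Section~\ref{Sec:Examples} we give a finite counterexample.

\section{Taut ideal triangulations and their leaves}
\label{Sec:Leaves}

\subsection{Landscapes}

We use the conventions of~\cite[Chapter~2]{FSS}.
Each tetrahedron has two upper faces, sharing its upper edge, and two lower faces, sharing its lower edge.
The other four edges form its \emph{equator}.
Each edge $e$ is the upper edge of one tetrahedron and the lower edge of one other.
These divide the faces at $e$ into two \emph{sides}.
Each side is a non-empty finite stack, in which consecutive faces are separated by a tetrahedron having $e$ in its equator.
We orient faces anticlockwise as seen from above.
An \emph{automorphism} of $\cover{\calT}$ is required to preserve orientation and co-orientation;
deck transformations are examples.

A \emph{landscape} is a connected surface made by gluing copies of faces of $\cover{\calT}$ along edges, where glued faces always lie on opposite sides of their common edge.
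It is \emph{complete} if it has no boundary edges.
We rely on the following known result.

\begin{theorem}
\label{Thm:Disk}
The dual graph of a landscape is a tree, and distinct ideal vertices of a landscape are distinct cusps.
In particular, landscapes are embedded.
\end{theorem}

The first statement holds because normal loops are essential~\cite[Theorem~5.1]{SS20}.
The second holds because edges and normal paths are essential~\cite[Theorems~2.14 and~B.7]{FSS}.

So a finite landscape is a triangulated polygon, and every landscape circularly orders its cusps.
Adding one triangle at a time, we see that every compatible circular order restricts to this order.

We also use the following fact from~\cite{Lac00}.
If $\calT$ is finite then the cusp cross-sections of $M$ are incompressible tori.
Thus the stabiliser $\Stab(c) < \pi_1(M)$ of each cusp $c$ is a copy of $\ZZ^2$.

\subsection{Leaves}

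Give each edge and each face of $\cover{\calT}$ a copy of $[0,1]$, whose points we call \emph{levels}.
Suppose that $f$ is the $j$th face from the bottom in a stack of $n$ faces at $e$.
We match level $s$ of $f$ with level $(j - 1 + s)/n$ of $e$.

There are two kinds of \emph{tile}.
A face $f$ and a level $s \in (0,1)$ give a triangular tile, whose sides are the edges of $f$ at the matching levels.
A tetrahedron $t$ gives a quadrilateral tile.
Its sides are the equatorial edges of $t$, each at the level where the lower face of $t$ ends and the upper face begins.
For every edge $e$ and every $s \in (0,1)$, the pair $(e,s)$ is a side of exactly one tile on each side of $e$.

\begin{definition}
Glue the tiles along their common sides.
The components of the result are the \emph{leaves}.
We write $L$ for the set of leaves, topologised as a quotient of the open intervals of levels of the edges.
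\end{definition}

Suppose that $\lambda$ is a leaf.
Replacing each quadrilateral by the two upper faces of its tetrahedron gives a complete landscape $\lambda^\uparrow$.
Using lower faces gives $\lambda^\downarrow$.
These have the same set of cusps $\Delta_\lambda$ and give it the same circular order $\calO_\lambda$.
For a cusp $c$ we set $L_c = \{ \lambda \in L \mid c \in \Delta_\lambda \}$.
No choices have been made, so automorphisms of $\cover{\calT}$ act on $L$.

\begin{lemma}
\label{Lem:LeafSpace}
The space $L$ is a connected oriented one-manifold, possibly non-Hausdorff, with the following properties.
\begin{enumerate}
\item
\label{Itm:Persist}
A finite landscape in $\lambda^\uparrow$ is a union of tiles of every leaf slightly above $\lambda$.
The same holds for $\lambda^\downarrow$ and leaves slightly below.
\item
Every leaf separates $L$ into two components, one above it and one below.
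\item
Each $L_c$ is open and connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Each edge and face of $\lambda^\uparrow$ is met by $\lambda$ at a level in $[0,1)$.
Here we assign level zero to the upper edge and upper faces of a quadrilateral tile.
By Theorem~\ref{Thm:Disk} these levels are unique.
So the open interval of each edge injects into $L$.
On a finite landscape in $\lambda^\uparrow$ we may raise all levels slightly, keeping them matched.
This, and the same argument downwards, gives~(1).
It also shows that the transition maps between the intervals are increasing piecewise-linear homeomorphisms.
So $L$ is an oriented one-manifold.

The intervals of two edges of a face overlap.
Since $\cover{M}$ and the link of $c$ are connected, so are $L$ and $L_c$.
Also $L_c$ is the union of the intervals of the edges at $c$.
This gives~(3).

The plane $K = \lambda^\uparrow$ is properly embedded and two-sided, so it separates $\cover{M}$.
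Consider a tile, or a pair $(e,s)$, that is not in $\lambda$.
Call it \emph{high} if its cell lies above $K$, or if its cell lies in $K$ and its level exceeds that of $\lambda$.
From the stacks at an edge we see that a tile is high if and only if any one of its sides is.
So being high is a locally constant property on $L - \{\lambda\}$.
It holds just above $\lambda$ and fails just below.
This gives~(2).
\end{proof}

\begin{lemma}
\label{Lem:Orbit}
Suppose that $\calT$ is finite.
Then for any cusp $c$, every leaf has infinite orbit under $\Stab(c)$.
\end{lemma}

\begin{proof}
The stabiliser of $\lambda$ in $\pi_1(M)$ acts freely on the dual tree of $\lambda^\uparrow$.
So it is a free group, and cannot contain a finite index subgroup of $\ZZ^2$.
\end{proof}

\subsection{Junctions}

Two leaves are \emph{joined from above} if they have the same germ of leaves slightly above them.
An \emph{upper junction} is a class of this equivalence relation having at least two members.
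We define \emph{lower junctions} similarly.
For a junction $J$, let $\Delta_J$ be the set of cusps lying on all sufficiently close leaves of the common germ.
This contains $\Delta_\lambda$ for each member $\lambda$ of $J$.

We recall the structure of a one-manifold in which every point separates;
see~\cite{Bar98, RSS03}.
Any two points are joined by a unique \emph{spine}.
This is a finite sequence of closed intervals, perhaps degenerate, traversed alternately upwards and downwards.
The end of one interval and the start of the next are distinct members of a junction.
Connected subsets contain the spines between their points.
In particular, a finite intersection of open connected subsets is connected.

We make $L$ into a tree $T$ as follows.
For each junction $J$ we add a point, also called $J$.
We attach the common germ to this point, and join the point to each member of $J$ by an arc.
Now any two points of $T$ are joined by a unique path, and the junctions are the only branch points.
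The components of $T - \{J\}$ are the \emph{trunk}, containing the germ, and one \emph{branch} for each member of $J$.
A path reverses its vertical direction exactly where it passes between two branches of a junction.
This happens only finitely often.

Let $T_c$ be the subtree spanned by $L_c$ and by the junctions $J$ with $c \in \Delta_J$.
For a leaf or junction $p$ we have $p \in T_c$ if and only if $c \in \Delta_p$.
Every finite subset of $\Delta_p$ lies on a single leaf.
So, by the Helly property of trees, finitely many of the subtrees $T_c$ that meet pairwise contain a common leaf.

Since $L_c$ is open, a path can leave $T_c$ in only two ways.
Either it reaches a leaf that is a limit of leaves of $L_c$ along the path, or it runs from a junction in $T_c$ to one of its members.
So each component of $T - T_c$ has a first leaf, which we call its \emph{gate}.
All leaves close to the gate, on the side facing $T_c$, lie in $L_c$.

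\begin{definition}
Suppose that $a$ and $b$ are cusps.
A junction is a \emph{turn} for $a$ and $b$ if $T_a$ and $T_b$ lie in different branches of it.
We write $\calJ(a,b)$ for the finite set of turns.
When $T_a$ and $T_b$ are disjoint, consider the gate of the component of $T - T_a$ containing $T_b$.
We set $\epsilon(a,b) = 1$ if $T_a$ is above this gate and $\epsilon(a,b) = -1$ if it is below.
\end{definition}

The turns are the points strictly between $T_a$ and $T_b$ where the connecting path reverses direction.
Thus
\begin{equation}
\label{Eqn:Parity}
\epsilon(b,a) = (-1)^{k+1} \epsilon(a,b), \qquad \text{where } k = |\calJ(a,b)|.
\end{equation}
We will also use the following often.
Suppose that a junction $J$ separates $T_a$ from $T_b$ and that $v \in \Delta_J$.
Then every turn for $a$ and $v$ is a turn for $a$ and $b$ lying strictly before $J$.

\section{The forced order}
\label{Sec:Forced}

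We first find one compatible order, with no claim of invariance.

\begin{lemma}
\label{Lem:One}
There is a circular order $\calO_0$ on $\Delta$ compatible with $\calT$.
\end{lemma}

\begin{proof}
Suppose that $a$, $b$, and $c$ are cusps.
By Lemma~\ref{Lem:LeafSpace}\eqref{Itm:Persist}, the value $\calO_\lambda(a,b,c)$ is locally constant on the connected set $L_a \cap L_b \cap L_c$.
So the orders $\calO_\lambda$ agree on their overlaps.

We claim that every finite set $F \subset \Delta$ has a circular order agreeing with all of the $\calO_\lambda$.
The intersection graph of finitely many subtrees of a tree is chordal, so it has a vertex whose neighbours are pairwise adjacent~\cite{Gav74}.
Thus there is a cusp $v \in F$ so that the set $N$, of cusps of $F$ sharing a leaf with $v$, lies on one leaf $\mu$.
Order $F - \{v\}$ by induction.
Then insert $v$ so that the order on $N$ is given by $\calO_\mu$.
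Any triple in $F$ that contains $v$ and lies on a leaf is contained in $N$.
This proves the claim.

By compactness of $\{-1,0,1\}^{\Delta^3}$ there is such an order on all of $\Delta$.
It is compatible because every face gives a tile of some leaf.
\end{proof}

We \emph{unroll} $\calO_0$ as follows.
Cut it to obtain a linear order on $\Delta$, and order $\hD = \ZZ \times \Delta$ lexicographically.
Let $z$ be the shift $z(n,a) = (n+1,a)$.
We call $(n,a)$ a \emph{lift} of $a$, and write $\hD_p$ for the set of lifts of $\Delta_p$.
We apply the notations $T_x$, $\calJ(x,y)$, and $\epsilon(x,y)$ to lifts by way of their cusps.

\begin{definition}
Suppose that $e$ is an oriented edge from $a$ to $b$.
For each lift $x$ of $a$ we draw an \emph{arrow} $x \to y$, where $y$ is the first lift of $b$ after $x$.
A \emph{chain} is a sequence of consecutive arrows.
We write $x \prec y$ if there is a non-empty chain from $x$ to $y$.
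This is the \emph{forced order}.
\end{definition}

The forced order is a $z$--invariant strict partial order.
An edge and its reverse give $x \to y \to zx$.
The boundary of a face gives $x \to y \to w \to zx$.
Since the one-skeleton is connected, for any $x$ and $y$ we have $z^{-n}x \prec y \prec z^n x$ for large $n$.
So any $z$--invariant total order $<$ extending $\prec$ \emph{rolls up} to a circular order:
a triple is anticlockwise when it has lifts with $x < y < w < zx$.

Define $\omega(e) \in \ZZ$ by requiring that the arrow along $e$ from $(0,a)$ ends at $(\omega(e),b)$.
Writing $\bar{e}$ for the reversed edge, we have
\begin{equation}
\label{Eqn:Omega}
\omega(e) + \omega(\bar{e}) = 1 \qquad \text{and} \qquad \sum_{e \in \partial f} \omega(e) = 1 \text{ for every face $f$.}
\end{equation}

\begin{lemma}
\label{Lem:Forced}
The forced order has the following properties.
\begin{enumerate}
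\item
\label{Itm:Clique}
For any leaf or junction $p$, it is total on $\hD_p$.
\item
\label{Itm:Cross}
Suppose that a leaf or junction $p$ lies on the path from a point of $T_x$ to a point of $T_y$.
Then every chain from $x$ to $y$ meets $\hD_p$.
\item
\label{Itm:Bijection}
Rolling up is a bijection from the $z$--invariant total orders extending $\prec$ to the compatible circular orders.
\item
\label{Itm:Lift}
Every automorphism of $\cover{\calT}$ lifts to a bijection of $\hD$ commuting with $z$ and preserving $\prec$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two cusps of $\Delta_p$ are vertices of a finite landscape.
Its boundary gives a chain from $x$ to $zx$ through a lift of the other cusp.
This proves~\eqref{Itm:Clique}.

The ends of an arrow lie on a common leaf.
So the union of the subtrees $T_v$, as $v$ runs along a chain, is connected.
It therefore contains $p$, proving~\eqref{Itm:Cross}.

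An extension of $\prec$ rolls up to a compatible order, because of the chains given by faces.
Conversely, suppose that $\calO$ is compatible.
Unrolling $\calO$ gives its own arrows, and a function $\omega'$ satisfying~\eqref{Eqn:Omega}.
Thus $\omega - \omega'$ is a one-cocycle on $\cover{\calT}$, with the cusps included as vertices.
This complex is simply connected, being obtained from $\cover{M}$ by coning off connected links.
So $\omega - \omega'$ is the coboundary of an integer function on $\Delta$, unique up to a constant.
That is, there is a $z$--equivariant identification of the two unrollings, covering the identity on $\Delta$ and preserving arrows.
It is unique up to a power of $z$.
This proves~\eqref{Itm:Bijection}.
Taking $\omega'$ to be the pullback of $\omega$ by an automorphism proves~\eqref{Itm:Lift}.
\end{proof}

\begin{lemma}
\label{Lem:Tight}
Suppose that $\gamma$ is a closed edge path with $n \geq 1$ edges.
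Then $\area(\gamma)$ is independent of the choice of bounding two-chain, and is at most $n - 2$.
The forced order is total if and only if any two cusps lie on a common tight loop.
\end{lemma}

\begin{proof}
The path $\gamma$ lifts to a chain from $x$ to $z^m x$, where $m$ is the sum of $\omega$ along $\gamma$.
Since $x \prec z^m x$ we have $m \geq 1$.
By~\eqref{Eqn:Omega}, the function $\omega - 1/2$ is a one-cochain whose coboundary is $-1/2$ on every face.
Thus $\area(\gamma) = n - 2m$.
So tight loops are exactly the projections of chains from $x$ to $zx$.
Finally, all lifts of $a$ are comparable to all lifts of $b \neq a$ if and only if there are lifts with $x \prec y \prec zx$.
\end{proof}

\section{The upper and lower orders}
\label{Sec:Orders}

The goal of this section is the following.

\begin{theorem}
\label{Thm:Exist}
There are canonical circular orders $\calO^+$ and $\calO^-$ on $\Delta$ which are compatible with $\calT$ and are $\pi_1(M)$--invariant.
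\end{theorem}

\subsection{Ordering the branches}

Suppose that $J$ is a junction.
A \emph{cut} at $J$ is a non-empty proper initial segment $\pi$ of $(\hD_J, \prec)$.
Its \emph{window} $W = z\pi - \pi$ contains one lift of each cusp of $\Delta_J$.
For each member $\lambda$ of $J$, let $H_\lambda$ be the smallest interval of $W$ containing $W \cap \hD_\lambda$.

\begin{lemma}
\label{Lem:Hull}
For any cut at $J$, distinct members $\lambda$ and $\lambda'$ of $J$ have $H_\lambda \neq H_{\lambda'}$.
\end{lemma}

\begin{proof}
The two cases are alike, so we take $J$ to be an upper junction.
Set $K = \lambda^\uparrow$ and $K' = (\lambda')^\uparrow$.
For an edge $e$ of either, let $H(e)$ be the closed interval of $W$ between its endpoints.
Any finite set of cusps of $K$ lies in a finite landscape in $K$.
The first and last vertices of that landscape, in $W$, are joined by a boundary edge.
Thus every finite subset of $H_\lambda$ lies in $H(e)$ for some edge $e$ of $K$.
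The same holds for $K'$.

Suppose that $H_\lambda = H_{\lambda'}$.
Then there are edges $e$ and $e''$ of $K$, and $e'$ of $K'$, with $H(e) \subset H(e') \subset H(e'')$.
Choose a finite landscape $P \subset K$ containing $e$ and $e''$.
By Lemma~\ref{Lem:LeafSpace}\eqref{Itm:Persist} there is a leaf $\mu$, in the germ of $J$, containing both $P$ and $e'$.
In the plane $\mu^\uparrow$ the edge $e'$ either equals one of $e$ and $e''$ or separates them.
So $e'$ is an edge of $P$, and hence of both $K$ and $K'$.
Since $\lambda$ and $\lambda'$ have the same germ of leaves above them, they meet $e'$ at the same level.
Thus $\lambda = \lambda'$.
\end{proof}

We order the intervals of $W$ lexicographically: first by their left ends, and then by their right ends.
Here ends are taken in the completion of $W$ by initial segments.
By Lemma~\ref{Lem:Hull}, each cut $\pi$ at $J$ now gives a total order on the branches of $J$.
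We call this the \emph{$\pi$--order}.
It is the same for $\pi$ and $z\pi$, and it is natural with respect to automorphisms.

\subsection{The three rules}

We define a relation $<$ between distinct elements $x$ and $y$ of $\hD$, by recursion on the number of turns.
If $J \in \calJ(x,y)$ and $v \in \hD_J$ then the pairs $(x,v)$ and $(y,v)$ have fewer turns than $(x,y)$.
So we may use the sets
\[
\pi_J(x) = \{ v \in \hD_J \mid v < x \} \qquad \text{and} \qquad \pi_J(y) = \{ v \in \hD_J \mid v < y \}.
\]

\begin{description}
\item[Rule 0]
Suppose that there are no turns.
If $x$ and $y$ are comparable in the forced order, then $<$ agrees with $\prec$.
Otherwise $T_x$ and $T_y$ are disjoint, and we set $x < y$ if and only if $\epsilon(x,y) = 1$.

\item[Rule 1]
Suppose that there are $J \in \calJ(x,y)$ and $v \in \hD_J$ with $x < v < y$.
Then we set $x < y$.

\item[Rule 2]
Suppose that there are turns, and that Rule~1 applies to neither $(x,y)$ nor $(y,x)$.
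So $\pi_J(x) = \pi_J(y)$ at every turn $J$.
Set $s_J(x,y) = 1$ if the branch containing $T_x$ precedes the branch containing $T_y$ in the $\pi_J(x)$--order.
Otherwise set $s_J(x,y) = -1$.
Define
\begin{equation}
\label{Eqn:Rise}
R(x,y) = \frac{\epsilon(x,y) - \epsilon(y,x)}{2} + \sum_{J \in \calJ(x,y)} s_J(x,y).
\end{equation}
We set $x < y$ if and only if $R(x,y) > 0$.
\end{description}

Rule~0 puts the higher of two incomparable elements first; it is the analogue of the leftmost rule.
The function $R$ is a version of the rise index of~\cite{DS14}.

\begin{proposition}
\label{Prop:Total}
The relation $<$ is a well-defined total order on $\hD$ extending $\prec$.
\end{proposition}

\begin{proof}
By the \emph{turns of a triple} we mean the union of the sets of turns of its three pairs.
We prove two statements together, by induction on $n$.
\begin{itemize}
\item[$(\mathrm{A}_n)$]
Suppose that $x \neq y$ have at most $n$ turns.
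Then the rules make sense, and exactly one of $x < y$ and $y < x$ holds.
If $x \prec y$ then $x < y$.
\item[$(\mathrm{B}_n)$]
No triple with at most $n$ turns forms a cycle $x < y < w < x$.
\end{itemize}

\medskip\noindent\emph{The base case.}
Statement $(\mathrm{A}_0)$ follows from~\eqref{Eqn:Parity}.
For $(\mathrm{B}_0)$ we argue as for conjugate partial orders~\cite{DM41}.
In a cycle, either at least two of the three relations are forced or at least two are not.
Relabel so that these two are $x < y$ and $y < w$.
If both are forced then $x \prec w$, so there is no cycle.

Suppose that neither is forced.
Then $\epsilon(y,x) = -1$ and $\epsilon(y,w) = 1$.
So $T_x$ and $T_w$ lie in different components of $T - T_y$.
The path between them meets $T_y$ in some leaf or junction $p$.
By Lemma~\ref{Lem:Forced}, a chain between $x$ and $w$ would contain an element of $\hD_p$, and that element is equal or comparable to $y$.
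This would make $y$ comparable to $x$ or to $w$.
So $x$ and $w$ are incomparable.
Also $T_y$ and $T_w$ lie in the same component of $T - T_x$.
Thus $\epsilon(x,w) = \epsilon(x,y) = 1$ and $x < w$.
Again there is no cycle.

\medskip\noindent\emph{Proof of $(\mathrm{A}_n)$.}
Suppose that $x$ and $y$ have $n \geq 1$ turns, and that $J$ is one of them.
For $v, v' \in \hD_J$ the triple $x, v, v'$ has fewer than $n$ turns.
So $\pi_J(x)$ is an initial segment of $\hD_J$.
It is non-empty and proper because $z^{-m} v \prec x \prec z^m v$ for large $m$.
Thus $\pi_J(x)$ is a cut, as is $\pi_J(y)$.

Next we show that Rule~1 cannot apply in both directions.
Suppose that $x < v < y$ and $y < v' < x$, where $v \in \hD_J$ and $v' \in \hD_{J'}$ for turns $J$ and $J'$.
Note that $v \neq v'$.
The turns of the triple $x, v, v'$ lie in $\calJ(x,y)$, and they omit whichever of $J$ and $J'$ is further from $T_x$.
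So $(\mathrm{B}_{n-1})$ gives $v' < v$.
The same argument for $y, v, v'$ gives $v < v'$.
This contradicts $(\mathrm{A}_{n-1})$.

When Rule~2 applies we have $R(y,x) = -R(x,y)$.
By~\eqref{Eqn:Parity}, the first term of~\eqref{Eqn:Rise} is zero when $n$ is odd and is $\pm 1$ when $n$ is even.
So $R(x,y)$ is odd, and exactly one of $x < y$ and $y < x$ holds.

Finally suppose that $x \prec y$.
Lemma~\ref{Lem:Forced}\eqref{Itm:Cross} gives $v \in \hD_J$ with $x \prec v \prec y$.
So $x < v < y$ by induction, and $x < y$ by Rule~1.

\medskip\noindent\emph{Proof of $(\mathrm{B}_n)$.}
Suppose that $x < y < w < x$ is a cycle whose set of turns $\calJ$ has size $n \geq 1$.
Fix $J \in \calJ$.
We first show that $x$, $y$, and $w$ lie outside $\hD_J$ and give the same cut at $J$.

Let $u$ be one of the three, and let $v \in \hD_J$.
If $u \in \hD_J$ then $\calJ(u,v)$ is empty.
If not, then $J$ separates $T_u$ from the subtree of some other member of the triple.
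In both cases $\calJ(u,v) \subset \calJ - \{J\}$.
So, as above, $u$ is either an element of $\hD_J$ or gives a cut $\pi_J(u)$.
Call this element or cut the \emph{position} of $u$.
The elements and cuts of $\hD_J$ together form a totally ordered set.

Suppose that the position of $u$ precedes that of another member $u'$ of the triple.
We claim that $u < u'$.
This is immediate if either lies in $\hD_J$.
Otherwise there is some $v \in \hD_J$ with $u < v < u'$.
If $J \in \calJ(u,u')$ then Rule~1 gives the claim.
If not, the turns of $u, v, u'$ lie in $\calJ - \{J\}$, and $(\mathrm{B}_{n-1})$ gives the claim.
So positions never decrease around the cycle.
Hence all three are equal, and as the elements are distinct the common position is a cut.

This holds for every $J \in \calJ$.
So each pair in the triple that has a turn is ordered by Rule~2.
Moreover, at each $J$ all signs are computed from one total order on the branches.
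There are now two cases.

Suppose first that some pair is separated by no junction of $\calJ$.
Relabelling, we take this pair to be $x$ and $y$.
Then $\calJ(x,w) = \calJ(y,w) = \calJ$, with the same signs.
The subtrees $T_x$ and $T_y$ lie in the same component of $T - T_w$, so $\epsilon(w,x) = \epsilon(w,y)$.
By~\eqref{Eqn:Parity} we also have $\epsilon(x,w) = \epsilon(y,w)$.
Thus $R(x,w) = R(y,w)$.
This contradicts $y < w < x$.

Suppose instead that each pair is separated by some junction of $\calJ$.
Then $T_x$, $T_y$, and $T_w$ are pairwise disjoint.
Each pair is incomparable in the forced order, as otherwise Lemma~\ref{Lem:Forced}\eqref{Itm:Cross} would give them different cuts at a separating junction.
For a pair without turns, formula~\eqref{Eqn:Rise} gives $R = \epsilon$.
So all three pairs are ordered by the sign of $R$, and
\[
R(x,y) + R(y,w) + R(w,x) \geq 3.
\]
The contribution of $\epsilon$ to this sum is
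\[
\frac{\epsilon(x,y) - \epsilon(x,w)}{2} + \frac{\epsilon(y,w) - \epsilon(y,x)}{2} + \frac{\epsilon(w,x) - \epsilon(w,y)}{2}.
\]
A term here vanishes unless the corresponding subtree separates the other two.
At most one of the subtrees does so, so this contribution is at most one.

Now consider the contribution of $J \in \calJ$.
If the subtrees occupy only two components of $T - \{J\}$, then $J$ contributes two signs, and these cancel.
At most one junction has the subtrees in three different components.
If these are two branches and the trunk, then $J$ contributes a single sign.
If they are three branches, then $J$ contributes $\pm 1$, because the branches are totally ordered.
So the whole sum is at most two, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Exist}]
Write $<^+$ for the order of Proposition~\ref{Prop:Total}.
The proof used only two properties of $\epsilon$:
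equation~\eqref{Eqn:Parity}, and that $\epsilon(a,b)$ depends only on $a$ and the component of $T - T_a$ containing $T_b$.
So replacing $\epsilon$ by $-\epsilon$ gives a second total order $<^-$.

The rules refer only to $\prec$, to $z$, and to the oriented tree $T$ with its subtrees $T_c$.
By induction on the number of turns, both orders are invariant under $z$ and under the lifts given by Lemma~\ref{Lem:Forced}\eqref{Itm:Lift}.
Let $\calO^\pm$ be the result of rolling up $<^\pm$.
These are compatible, and are invariant under all automorphisms of $\cover{\calT}$.
They do not depend on $\calO_0$, since any two unrollings are identified by a map preserving arrows.
\end{proof}

\section{Rigidity}
\label{Sec:Rigidity}

We now determine when there is only one compatible order.

\begin{theorem}
\label{Thm:Rigid}
The following are equivalent.
\begin{enumerate}
\item $\calT$ is rigid.
\item Exactly one compatible circular order is $\pi_1(M)$--invariant.
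\item $\calO^+ = \calO^-$.
\item Any two cusps lie on a common tight loop.
\end{enumerate}
\end{theorem}

The main point is that any failure of the forced order to be total can be seen along a single transversal.

\begin{lemma}
\label{Lem:Vertical}
Suppose that $\prec$ is not total.
Then some incomparable pair has no turns.
\end{lemma}

\begin{proof}
Choose an incomparable pair $x$ and $y$ with as few turns as possible.
Suppose that $J$ is a turn.
Let $\lambda$ and $\lambda'$ be the members of $J$ whose branches contain $T_x$ and $T_y$.
By minimality, $x$ and $y$ are comparable to every element of $\hD_J$.
As they are not comparable to each other, they give the same cut $\pi$.
Let $W$ be its window.

Fix $v \in W$, so $x \prec v \prec zx$.
The leaf $\lambda$ lies on the path from $T_x$ to the point $J$ of $T_v$.
So Lemma~\ref{Lem:Forced}\eqref{Itm:Cross} gives $u, u' \in \hD_\lambda$ with
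\[
x \prec u \preceq v \preceq u' \prec zx.
\]
Thus $H_\lambda = W$.
The same argument, using $y$, gives $H_{\lambda'} = W$.
This contradicts Lemma~\ref{Lem:Hull}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Rigid}]
By Theorem~\ref{Thm:Exist}, statement (1) implies (2), and (2) implies (3).
By Lemma~\ref{Lem:Tight}, statement (4) says that $\prec$ is total.
So (4) implies (1), by Lemma~\ref{Lem:Forced}\eqref{Itm:Bijection}.

Suppose that (4) fails.
Lemma~\ref{Lem:Vertical} gives an incomparable pair without turns.
By Rule~0, the orders $<^+$ and $<^-$ disagree on this pair.
So $\calO^+ \neq \calO^-$, again by Lemma~\ref{Lem:Forced}\eqref{Itm:Bijection}.
\end{proof}

\subsection{Counting orders}

We topologise the set of compatible circular orders as a closed subset of $\{-1,0,1\}^{\Delta^3}$.

\begin{theorem}
\label{Thm:Cantor}
Suppose that $\calT$ is finite and not rigid.
Then its compatible circular orders form a Cantor set.
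\end{theorem}

\begin{proof}
The space is non-empty, compact, metrisable, and totally disconnected.
So we must show that it has no isolated points.
Fix a $z$--invariant total order $<$ extending $\prec$, and a finite set $F \subset \Delta$.
We will find two distinct such orders that agree with $<$ on the lifts of $F$.

Let $x$ and $y$ be an incomparable pair without turns, lifting cusps $a$ and $b$.
Let $C$ be the set of cusps whose subtrees lie in the same component of $T - T_a$ as $T_b$ and miss its gate $\lambda$.
Note that $b \in C$, since $b \in \Delta_\lambda$ would place $a$ and $b$ on a common leaf.
By Lemma~\ref{Lem:Orbit}, the leaf $\lambda$ has infinite orbit under $\Stab(a)$.
Distinct gates belong to distinct components, so $C$ has infinitely many pairwise disjoint translates.
After translating we may assume that $C$ misses $F$.

Set $A = \Delta - C$ and $S = \Delta_\lambda \cup \{a\} \subset A$.
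We use hats to denote sets of lifts.
Any finite subset of $S$ lies on a leaf close to $\lambda$.
So $\prec$ is total on $\widehat{S}$.
Also, every edge has both ends in $A$ or both ends in $S \cup C$.

Fix a sign.
Order $\widehat{A}$ by $<$, and order $\widehat{S} \cup \widehat{C}$ by $<^\pm$.
These agree on $\widehat{S}$.
We merge them by first comparing positions relative to $\widehat{S}$.
Among elements giving the same cut of $\widehat{S}$, we put those of $\widehat{C}$ before those of $\widehat{A}$.
The result is a $z$--invariant total order extending both of the given orders.
It respects every arrow, so it extends $\prec$.
The two signs give orders that agree with $<$ on $\widehat{A}$ and disagree with each other on $x$ and $y$.
\end{proof}

\section{The circle}
\label{Sec:Circle}

A circular order is \emph{dense} if each of the two arcs between distinct points contains a third point.
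The completion of a countable dense circular order is a circle, and order-preserving bijections extend to homeomorphisms of it;
see~\cite[Chapter~7]{FSS}.

\begin{theorem}
\label{Thm:Circle}
Suppose that $\calT$ is finite or rigid.
Then every invariant compatible circular order is dense.
So its completion is a circle, on which $\pi_1(M)$ acts by orientation-preserving homeomorphisms.
If $\calT$ is both finite and rigid then every orbit in this circle is dense.
\end{theorem}

For the last statement we need to control the cusp stabilisers.

\begin{lemma}
\label{Lem:Parabolic}
Suppose that $\calT$ is finite and rigid, and that $c$ is a cusp.
Linearly order $\Delta - \{c\}$ by cutting the circular order at $c$.
Then $\Stab(c)$ preserves no non-empty proper initial segment.
\end{lemma}

\begin{proof}
Suppose that $A$ is such a segment, and let $B$ be its complement in $\Delta - \{c\}$.
Fix a lift $x$ of $c$.
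Since $\prec$ is total, we may identify $A \cup B$ with the interval between $x$ and $zx$.
Let $L_A$ be the union of the $L_a$ for $a \in A$, and define $L_B$ similarly.

Any two elements of $A$ are joined by a chain, which must stay in $A$.
So the open set $L_A$ is connected, and likewise $L_B$.
A chain from $x$ to $zx$, passing through both $A$ and $B$, shows that $L_c$, $L_A$, and $L_B$ meet pairwise.
Thus $U = L_c \cap L_A \cap L_B$ is non-empty and connected.

Call a face \emph{mixed} if its cusps are $c$, one cusp of $A$, and one cusp of $B$.
A tetrahedron with a mixed face has exactly two: one upper and one lower.
So the part $\Phi$ of the dual graph which crosses the mixed faces is a one-manifold.
Points of $\Phi$ correspond to the tiles at $c$ in which the two vertices adjacent to $c$ lie one in $A$ and one in $B$.
Sending each tile to its leaf gives a local homeomorphism from $\Phi$ to $U$.

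In any leaf $\lambda \in L_c$, the neighbours of $c$ form an increasing bi-infinite sequence.
Every other cusp of $\Delta_\lambda - \{c\}$ lies between two of them.
So each leaf of $U$ has exactly one tile of the above kind.
Thus $\Phi$ is homeomorphic to $U$, and so is connected.
But $\Stab(c) \cong \ZZ^2$ acts freely on the graph $\Phi$, which is a line or a circle.
This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Circle}]
Suppose that $\calT$ is rigid.
If $x \prec y$ then a chain from $x$ to $y$ begins with some arrow $x \to x'$.
A face on the appropriate side of its edge gives $x \to v \to x'$.
So the order is dense.

Suppose instead that $\calT$ is finite, and that $b$ immediately follows $a$ in an invariant compatible order.
Then $\Stab(a)$ fixes $b$.
The order on a complete landscape is dense, so $T_a$ and $T_b$ are disjoint.
Thus $\Stab(a)$ fixes the gate of the component of $T - T_a$ containing $T_b$.
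This contradicts Lemma~\ref{Lem:Orbit}.

Finally, suppose that $\calT$ is finite and rigid.
Let $Y$ be the closure of an orbit.
If a cusp $c$ is not in $Y$, then the cusps met after $c$ and before the first point of $Y$ form a segment forbidden by Lemma~\ref{Lem:Parabolic}.
So $Y$ contains $\Delta$, and hence is the whole circle.
\end{proof}

\begin{remark}
Unlike the veering case, the action need not be faithful.
For a layered triangulation of a product $F \times S^1$, the class of the circle factor fixes every cusp.
When $M$ is hyperbolic of finite volume the action is faithful, as it is already faithful on the cusps.
\end{remark}

\section{Examples and questions}
\label{Sec:Examples}

If $\cover{\calT}$ is layered then $\calT$ is rigid~\cite[Lemma~2.20]{FSS}.
The converse fails, so condition~(4) of Theorem~\ref{Thm:Rigid} cannot be replaced by the existence of a layering.

\begin{proposition}
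The universal cover of a finite rigid triangulation need not be layered.
\end{proposition}

\begin{proof}
Suppose that two distinct faces lie on opposite sides of an edge.
We may cut along the quadrilateral that they form and insert a \emph{pillow}:
two tetrahedra, the first flipping the diagonal and the second flipping it back.
This gives a transverse taut triangulation of the same manifold, in which each of the two faces has a lower and an upper copy.
In the universal cover, the only new triples of cusps lie in lifts of the quadrilateral, where the order is already determined.
So the compatible circular orders do not change.

Start with a layered triangulation of a once-punctured torus bundle having an embedded layer.
A large cyclic cover of the figure-eight knot complement will do.
This triangulation is rigid.
The two faces $f$ and $g$ of the layer, glued along two of its edges $e_0$ and $e_1$, form an annulus.
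Insert a pillow at $e_0$, along $f$ and $g$.
Insert a second at $e_1$, along the upper copy of $g$ and the lower copy of $f$.
The topmost copies of $f$ and $g$ again form an annulus.
Insert two more pillows there in the same way, but with the words upper and lower exchanged.
The result is finite and rigid.

The annulus lifts to a bi-infinite strip.
Let $P_n$ and $Q_n$ be the pillows at its $n$th interior edge, coming from the first and the second pair respectively.
Over the face between the $n$th and $(n+1)$st edges the pillows are stacked, from bottom to top, as
\[
P_n, \quad P_{n+1}, \quad Q_{n+1}, \quad Q_n.
\]
So for every $n > 0$ there is an upward path in the dual graph passing through $P_0, P_1, \ldots, P_n, Q_n, \ldots, Q_1, Q_0$.
These paths have the same endpoints and unbounded length.
A layering indexes the tetrahedra by integers which increase along upward paths.
So there is no layering.
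\end{proof}

Condition~(4) of Theorem~\ref{Thm:Rigid} concerns infinitely many pairs of cusps, and we have no bound on how far apart the closest incomparable pair can be.
So the decidability problem of~\cite{FSS} remains open.
Also, the orders built in the proof of Theorem~\ref{Thm:Cantor} need not be invariant, whereas those in the figure-eight examples of~\cite{FSS} are.

\begin{question}
Suppose that $\calT$ is finite and not rigid.
By Theorem~\ref{Thm:Rigid} it has at least two invariant compatible circular orders.
Must it have uncountably many?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bar98}
T.~Barbot, \emph{Actions de groupes sur les 1-vari\'et\'es non s\'epar\'ees et feuilletages de codimension un}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{7} (1998), 559--597.

\bibitem{BT25}
E.~Buckminster and S.~J. Taylor, \emph{Universal circles for Anosov foliations}, arXiv:2512.10107.

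\bibitem{CD03}
D.~Calegari and N.~M. Dunfield, \emph{Laminations and groups of homeomorphisms of the circle}, Invent. Math. \textbf{152} (2003), 149--204.

\bibitem{DS14}
W.~Dicks and Z.~\v{S}uni\'c, \emph{Orders on trees and free products of left-ordered groups}, arXiv:1405.1676.

\bibitem{DM41}
B.~Dushnik and E.~W. Miller, \emph{Partially ordered sets}, Amer. J. Math. \textbf{63} (1941), 600--610.

\bibitem{FSS}
S.~Frankel, S.~Schleimer, and H.~Segerman, \emph{From veering triangulations to link spaces and back again}, arXiv:1911.00006.

\bibitem{Gav74}
F.~Gavril, \emph{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 47--56.

\bibitem{Hal26}
L.~Hall, \emph{Three-manifolds that do not admit veering triangulations}, arXiv:2610.37057.

\bibitem{Hua24}
J.~Huang, \emph{Depth-one foliations, pseudo-Anosov flows and universal circles}, arXiv:2410.07559.

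\bibitem{Lac00}
M.~Lackenby, \emph{Taut ideal triangulations of 3-manifolds}, Geom. Topol. \textbf{4} (2000), 369--395.

\bibitem{RSS03}
R.~Roberts, J.~Shareshian, and M.~Stein, \emph{Infinitely many hyperbolic 3-manifolds which contain no Reebless foliation}, J. Amer. Math. Soc. \textbf{16} (2003), 639--679.

\bibitem{SS20}
S.~Schleimer and H.~Segerman, \emph{Essential loops in taut ideal triangulations}, Algebr. Geom. Topol. \textbf{20} (2020), 487--501.

\bibitem{Thu98}
W.~P. Thurston, \emph{Three-manifolds, foliations and circles, II}, unfinished manuscript, 1998.

\bibitem{Zha22}
B.~Zhao, \emph{Left orderability and taut foliations with orderable cataclysm}, arXiv:2210.04719.

\end{thebibliography}

\end{document}
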